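\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\centerline{\Large\textbf{Almgren minimal cones with disconnected link}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

We prove that a 2-dimensional Almgren minimal cone in $\R^4$ whose intersection with the unit sphere is disconnected is a union of two transverse planes. In particular, the isolated singularities of 2-dimensional minimal sets in $\R^4$ are double points. In $\R^5$ we find a minimal cone made of three planes, by decomposing its competitors modulo 2. Thus the components of every 2-dimensional minimal cone in $\R^n$ span independent subspaces if and only if $n\le 4$.

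\bigskip

\textbf{AMS classification.} 28A75, 49Q05, 49Q20

\bigskip

\textbf{Key words.} Minimal cones, Unions of planes, Decomposition modulo 2, Calibration, Plateau's problem.

\setcounter{section}{-1}

\section{Introduction and preliminaries}

This article is about the 2-dimensional minimal cones that become disconnected when their vertex is removed. We show that in $\R^4$ such a cone is always a pair of planes. This settles the disconnected case of the classification of singularities in $\R^4$, up to the range of admissible angles between the two planes. We also show that the picture changes in $\R^5$.

We work with Almgren's model for soap films \cite{Al76}, in the following form.

\begin{defn}[Almgren minimal sets] A deformation in a closed ball $B\subset\R^n$ is a Lipschitz map $\varphi:\R^n\to\R^n$ with $\varphi(B)\subset B$ and $\varphi(x)=x$ outside $B$. Let $E$ be relatively closed in an open set $U$, with locally finite $H^2$ measure. We say that $E$ is minimal in $U$ if
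\be \Delta(E,\varphi):=H^2(\varphi(E)\cap B)-H^2(E\cap B)\ge 0\ee
for every deformation $\varphi$ in a ball $B\subset U$. When $U$ is not mentioned, $U=\R^n$.
\end{defn}

All our minimal sets are 2-dimensional and reduced, that is, equal to the support of their $H^2$ measure. The \emph{link} of a cone is its intersection with the unit sphere. The \emph{components} of the cone are the cones over the connected components of its link.

Two results of David will be used throughout. The first one is the following (\cite{GD03} Theorem 4.1; see also \cite{DJT}):
\be\label{limit}\mbox{a local Hausdorff limit of minimal sets is minimal.}\ee
It applies in particular to blow-up limits, which are cones. The second one (\cite{DJT} Proposition 14.1) says that
\be\label{net}\begin{split}&\mbox{the link of a minimal cone consists of finitely many great circles, each}\\
&\mbox{disjoint from the rest of the link, and finitely many geodesic arcs, which}\\
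&\mbox{meet only at their ends; at each end, three arcs meet with }120^\circ\mbox{ angles.}\end{split}\ee

Minimal cones are the local models for minimal sets \cite{Ta,DJT,DEpi}, so one wants to know them all. In $\R^3$ they are the planes, the $\Y$ sets (three half planes with a common boundary line and $120^\circ$ angles) and the tetrahedral cones $\T$ \cite{Ta}. Their links are connected. In $\R^4$, Liang added the unions of two almost orthogonal planes \cite{2p} and the product $Y\times Y$ \cite{YY}. The classification in $\R^4$ is open, and the recent account in \cite{HLZ} lists no other example.

Little was known about disconnected links. Lawlor \cite{La94} proved that two planes with characteristic angles $\a_1,\a_2$ can form a minimal cone only if $\a_1+\a_2\ge\frac{2\pi}3$, and Morgan \cite{Mo93} conjectured that this condition is sufficient. It does not exclude three planes in $\R^4$, nor a plane together with a $\Y$ set: in both cases there is a position in which it holds for any two faces from different components. On the side of examples, the disconnected ones that we know from the literature are orthogonal or almost orthogonal unions, as in \cite{2p,mp}. Their components span linearly independent subspaces, and one may ask whether this is always so.

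Our two main results are the following.

\medskip

\noindent\textbf{Theorem \ref{four}.} \emph{A minimal cone in $\R^4$ with disconnected link is the union of two planes that meet only at the origin.}

\medskip

\noindent\textbf{Theorem \ref{five}.} \emph{Let $n\ge5$. Let $v_1,v_2,v_3\in\R^n$ be unit vectors with sum zero, and let $w_1,w_2,w_3$ be orthonormal vectors, orthogonal to all the $v_i$. Then the union of the three planes $\mathrm{span}(v_i,w_i)$ is a minimal cone.}

\medskip

The three planes span only five dimensions, so the question above has a positive answer exactly when $n\le4$. We do not prove Morgan's conjecture, and we do not classify the connected links.

\bigskip

In both proofs a competitor is seen as a family of pieces, one for each component, whose overlaps are counted only once.

For Theorem \ref{five} we must show that overlaps never pay. We use the idea introduced by Liang for $Y\times Y$ \cite{YY}, and developed for products of simplex cones in \cite{HLZ}. One replaces the pieces by their sums modulo 2. The linear relation between these sums restricts the way they can overlap, and each of them still has large projections. Here we add the pieces two at a time, and we project each sum along either of its two planes, as Morgan \cite{Mo84} does for orthogonal planes.

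For Theorem \ref{four} we must find overlaps that do pay. The components of a minimal cone can be translated independently at no cost, by the classical logarithmic cutoff. Two planes with $\a_1+\a_2=\frac{2\pi}3$ can also be pinched at no cost along an ellipse, by Lawlor's construction \cite{La94}. These two operations reduce the problem to a single cone, made of a $\Y$ set and the plane orthogonal to one of its faces. After a translation, this plane crosses the other two faces, both times at the critical angle. We pinch at both points, at a scale $\e$. The terms of order $\e^2$ vanish, but each pinch tilts the sheets at the other point, and this produces a gain of order $\e^4$.

Sections 1 and 2 contain the decomposition and the calibration for Theorem \ref{five}. Section 3 describes translations and pinches. We exclude the union of a plane and a $\Y$ set in Section 4, leaving the main computation to Section 5. Theorem \ref{four} is proved in Section 6, and Section 7 gives some consequences.

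\medskip

\noindent\textbf{Some useful notation}

$B_r$ is the closed ball of radius $r$ centered at the origin;

$\langle\cdot,\cdot\rangle$ is the scalar product of 2-vectors, and $*$ is the Hodge star of $\R^4$;

$\nabla f$ is the tangential gradient of a map defined on a union of planar regions, and $|\nabla f|$ is its Hilbert--Schmidt norm.

\section{Decomposition of a competitor for three planes}

Let $v_i,w_i$ be as in Theorem \ref{five}. Set $P_i=\mathrm{span}(v_i,w_i)$ and $E=P_1\cup P_2\cup P_3$. Let $\varphi$ be a deformation. By enlarging its ball, we may assume that this ball is some $B_r$. Set $F=\varphi(E)\cap B_r$, which is a rectifiable set.

For $x\in F$, let $N_i(x)$ be the number of points of $P_i$ that $\varphi$ sends to $x$. By the area formula, $N_i$ is measurable and finite $H^2$-almost everywhere. For $i\ne j$ set
\be \Gamma_{ij}=\Gamma_{ji}=\{x\in F: N_i(x)+N_j(x)\mbox{ is finite and odd}\}.\ee
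This is the set that carries the sum modulo 2 of the images of $P_i$ and $P_j$. The three numbers $N_1+N_2$, $N_1+N_3$ and $N_2+N_3$ have an even sum. Hence
\be\label{two}\mbox{almost every point of }F\mbox{ lies in none or in exactly two of }\Gamma_{12},\Gamma_{13},\Gamma_{23}.\ee

For $i\ne j$, let $u_{ij}$ be the vector of $\mathrm{span}(v_1,v_2)$ with $u_{ij}\cdot v_i=1$ and $u_{ij}\cdot v_j=0$. Define
\be \pi_{ij}:\R^n\to\R^2,\qquad \pi_{ij}(x)=(u_{ij}\cdot x,\ w_i\cdot x).\ee
This map is an isometry on $P_i$ and vanishes on $P_j$.

\begin{lem}\label{proj} For $i\ne j$, the set $\pi_{ij}(\Gamma_{ij})$ contains almost every $y\in\R^2$ with $|y|<r$.
\end{lem}

\nd Set $g=\pi_{ij}\circ\varphi$. On $P_i$, the map $g$ coincides with an isometry outside $B_r$, so its degree is $\pm1$ at every $y$. On $P_j$ it vanishes outside $B_r$, so its degree is $0$ at every $y\ne0$.

Since $g$ is Lipschitz, almost every $y$ has finitely many preimages in each of the two planes, and their number has the parity of the degree. Take such a $y$ with $0<|y|<r$. All its preimages lie in $B_r$, and therefore
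$$\sum_{x\in F,\ \pi_{ij}(x)=y}\big(N_i(x)+N_j(x)\big)$$
is finite and odd. One of the terms is odd, and the corresponding point $x$ lies in $\Gamma_{ij}$.\qed

\section{The calibration}

If a plane is represented by the unit simple 2-vector $\xi$, the Jacobian of $\pi_{ij}$ on this plane is
$$J_{ij}(\xi)=|\langle u_{ij}\wedge w_i,\xi\rangle|.$$
By \eqref{two}, only four of the six Jacobians have to be added at a given point.

\begin{lem}\label{point} If $\{i,j,k\}=\{1,2,3\}$, then for every unit simple 2-vector $\xi$,
\be\label{sumJ} J_{ij}(\xi)+J_{ik}(\xi)+J_{ji}(\xi)+J_{ki}(\xi)\le2.\ee
\end{lem}

\nd Let $\Pi$ be the orthogonal projection onto the plane of $\xi$. For orthonormal vectors $z_1,\dots,z_4$ we have
\be\label{wirt} |\langle z_1\wedge z_2,\xi\rangle|+|\langle z_3\wedge z_4,\xi\rangle|\le\frac12\sum_{l=1}^4|\Pi z_l|^2\le\frac12\,\mathrm{tr}\,\Pi=1.\ee

By symmetry we may take $(i,j,k)=(1,2,3)$. Write $v_2=-\frac12v_1+\frac{\sqrt3}2\nu$ and $v_3=-\frac12v_1-\frac{\sqrt3}2\nu$, where $\nu$ is a unit vector orthogonal to $v_1$. Then
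$$u_{12}=v_1+\frac{\nu}{\sqrt3},\qquad u_{13}=v_1-\frac{\nu}{\sqrt3},\qquad u_{21}=-u_{31}=\frac{2\nu}{\sqrt3}.$$
Replace each absolute value in \eqref{sumJ} by the appropriate sign. The left side becomes $2\langle\omega,\xi\rangle$, and there are two cases for $\omega$.

Case 1. The signs of the first two terms agree. Then
$$\omega=\pm v_1\wedge w_1+\sqrt{\frac23}\ \nu\wedge\frac{\pm w_2\pm w_3}{\sqrt2},$$
and $\langle\omega,\xi\rangle\le1$ by \eqref{wirt}.

Case 2. These signs differ. Then
$$\omega=\nu\wedge\frac{\pm w_1\pm w_2\pm w_3}{\sqrt3}$$
has norm 1, and again $\langle\omega,\xi\rangle\le1$.\qed

\begin{thm}\label{five} For $n\ge 5$, the set $E=P_1\cup P_2\cup P_3$ is a minimal cone in $\R^n$.
\end{thm}

\nd Keep the notation of Section 1, and let $\xi(x)$ represent the approximate tangent plane of $F$ at $x$. Apply Lemma \ref{proj} and the area formula to each of the six ordered pairs $(i,j)$. Then use \eqref{two} and Lemma \ref{point}. We get
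$$6\pi r^2\le\sum_{i\ne j}\int_{\Gamma_{ij}}J_{ij}(\xi(x))\,dH^2(x)\le 2H^2(F).$$
Thus $H^2(F)\ge3\pi r^2=H^2(E\cap B_r)$.\qed

\section{Translations and pinches}

We now turn to the construction of competitors. Their measure will be estimated by the inequality
\be\label{dir} H^2(f(A))\le\frac12\int_A|\nabla f|^2,\ee
which holds for a Lipschitz map $f$ on a finite union $A$ of planar regions.

\subsection{Moving the components separately}

Let $C\subset\R^n$ be a cone whose link is as in \eqref{net}, and let $C_1,\dots,C_k$ be its components.

\begin{defn} A system for $C$ consists of a radius $L\ge1$ and Lipschitz maps $f_i:C_i\to\R^n$ such that $f_i(x)=x+t_i$ for $|x|\ge L$, where the $t_i$ are constant vectors. Its image is $\bigcup_if_i(C_i)$, and its excess is
\be X(f)=H^2\Big(\bigcup_if_i(C_i\cap B_L)\Big)-H^2(C\cap B_L).\ee
\end{defn}

The maps $f_i$ need not agree at the origin.

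\begin{lem}\label{sys} Suppose that $C$ is minimal.

$1^\circ$ Every system for $C$ has nonnegative excess.

$2^\circ$ Let $F$ be a closed set. Suppose that for all $r,\eta>0$ there is a system with excess at most $\eta$ whose image coincides with $F$ in $B_r$. Then $F$ is minimal.
\end{lem}

\nd We turn a system $f$ into a deformation. Take $M>L$, and let $\chi$ be the radial function equal to $1$ on $B_M$, to $0$ outside $B_{M^2}$, and to $2-\log|x|/\log M$ in between. For $x\in C_i$ set
$$\varphi(x)=\begin{cases}2|x|\,f_i(0),&|x|\le\frac12,\\
f_i\big((2|x|-1)x/|x|\big),&\frac12\le|x|\le1,\\
f_i(x),&1\le|x|\le L,\\
x+\chi(x)t_i,&|x|\ge L.\end{cases}$$
This map is Lipschitz on each $C_i$ and vanishes at $0$. For $x,x'$ in different components, $|x|+|x'|$ is at most a constant times $|x-x'|$. So $\varphi$ is Lipschitz on $C$. Extend $\varphi-\mathrm{id}$ to a compactly supported Lipschitz map on $\R^n$. Then $\varphi$ is a deformation in a large ball.

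On $C_i\setminus B_L$ we have
$$\frac12|\nabla\varphi|^2=1+t_i\cdot\nabla\chi+\frac12|t_i|^2|\nabla\chi|^2.$$
The middle term has integral zero. This follows from the divergence theorem on the faces of $C_i$, because the three conormals along each singular ray add up to zero. The integral of the last term is $O(1/\log M)$. Moreover $\varphi(C_i\cap B_L)$ is the union of $f_i(C_i\cap B_L)$ and a segment. By \eqref{dir},
\be\label{cost} \Delta(C,\varphi)\le X(f)+O(1/\log M).\ee
Letting $M\to\infty$ gives $1^\circ$.

For $2^\circ$, let $\psi$ be a deformation in $B_r$, let $\eta>0$, and take $f$ as in the hypothesis. For $M$ large we have $\Delta(C,\varphi)\le2\eta$, and $\varphi(C)$ coincides with $F$ in $B_r$ up to finitely many segments. These segments and their images under $\psi$ have measure zero. Hence
$$0\le\Delta(C,\psi\circ\varphi)=\Delta(C,\varphi)+\Delta(F,\psi)\le2\eta+\Delta(F,\psi).$$
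We conclude by letting $\eta\to0$.\qed

\begin{cor}\label{trans} If $C$ is minimal, then $\bigcup_i(C_i+t_i)$ is minimal for all $t_1,\dots,t_k\in\R^n$.
\end{cor}

\nd The system $f_i(x)=x+t_i$ has excess at most $0$.\qed

\subsection{Pinching two planes}

The construction in this subsection is due to Lawlor \cite{La94}. We give it in the parametrization that Section 5 requires.

Let $P,Q\subset\R^4$ be planes with $P\cap Q=\{0\}$. Their characteristic angles $0<\a_1\le\a_2\le\frac\pi2$ are defined by the existence of orthonormal bases $(p_1,p_2)$ of $P$ and $(q_1,q_2)$ of $Q$ with $p_j\cdot q_l=\delta_{jl}\cos\a_j$. If $\xi,\xi'$ are unit 2-vectors representing $P,Q$, then
\be\label{cs} |\langle\xi,\xi'\rangle|=\cos\a_1\cos\a_2,\qquad|\langle\xi,*\xi'\rangle|=\sin\a_1\sin\a_2.\ee

Set $\b_j=\a_j/2$, and define $K>0$, $a$ and $\mu$ by
\be\label{aK} 1+a=K\cot\b_1,\qquad1-a=K\cot\b_2,\qquad\mu=a^2+K^2.\ee
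Let $d_j$ be the vector of length $K/\sin\b_j$ in the direction of $p_j+q_j$. Then $d_1\perp d_2$, and
\be\label{mu} 1-\mu=K^2(\cot\b_1\cot\b_2-1)=|d_1||d_2|\cos(\b_1+\b_2).\ee
Write $q_j=\cos\a_j\,p_j+\sin\a_j\,p_j'$, so that $(p_1',p_2')$ is an orthonormal basis of $P^\perp$. We call $m_j=d_j-p_j$ the \emph{moments} of $P$. They are
$$m_1=ap_1+Kp_1',\qquad m_2=-ap_2+Kp_2',$$
and so
\be\label{mom} p_1\cdot m_1+p_2\cdot m_2=0,\qquad|m_1|^2=|m_2|^2=\mu.\ee
By symmetry, the moments $d_j-q_j$ of $Q$ satisfy the same identities with respect to $(q_1,q_2)$.

For any pair of vectors $m=(m_1,m_2)$, consider the harmonic map
\be S_m(\zeta)=\frac{\zeta_1m_1+\zeta_2m_2}{|\zeta|^2},\qquad\zeta\in\R^2\setminus\{0\}.\ee
Let $\theta_L$ be the radial cutoff equal to 1 on $B_{L/2}$, to 0 outside $B_L$, and affine in the radius in between. For $L>2$ define $f_P:P\to\R^4$ by
\be\label{neck} f_P(\zeta_1p_1+\zeta_2p_2)=\begin{cases}\zeta_1d_1+\zeta_2d_2,&|\zeta|\le1,\\ \zeta_1p_1+\zeta_2p_2+\theta_L\,S_m(\zeta),&|\zeta|\ge1.\end{cases}\ee
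The two formulas agree for $|\zeta|=1$. Define $f_Q$ in the same way, with the basis and the moments of $Q$. Both unit discs are sent to the same filled ellipse, whose area is $\pi|d_1||d_2|$.

By Green's formula and \eqref{mom},
\begin{align*}\frac12\int_{1\le|\zeta|\le L}|\nabla f_P|^2&=\pi(L^2-1)-\pi\sum_jp_j\cdot m_j+\frac\pi2\sum_j|m_j|^2+O(L^{-2})\\
&=\pi L^2-\pi(1-\mu)+O(L^{-2}),\end{align*}
and the same holds for $f_Q$. With \eqref{dir} and \eqref{mu}, this gives
\be\label{exc} X(f_P,f_Q)\le\pi|d_1||d_2|\Big(1-2\cos\frac{\a_1+\a_2}2\Big)+O(L^{-2}).\ee
Lemma \ref{sys} now yields Lawlor's condition:
\be\label{law}\mbox{if }P\cup Q\mbox{ is minimal, then }\a_1+\a_2\ge\frac{2\pi}3.\ee

Denote by $N(P,Q)$ the union of the images of $f_P$ and $f_Q$ when $\theta_L$ is replaced by 1. It is a closed set, and it coincides with the image of the system $(f_P,f_Q)$ in any given ball when $L$ is large.

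\begin{lem}\label{Ypoint} If $\a_1+\a_2=\frac{2\pi}3$, the blow-up limit of $N(P,Q)$ at the point $d_1$ is a $\Y$ set.
\end{lem}

\nd The set $N(P,Q)$ consists of the ellipse and two outer sheets. On the sheet that comes from $P$, the component in $P^\perp$ is $K(\zeta_1p_1'+\zeta_2p_2')/|\zeta|^2$. So this sheet is a properly embedded smooth surface with boundary. It passes through $d_1$ for $\zeta=(1,0)$, where the two partial derivatives are $p_1-m_1$ and $p_2+m_2=d_2$. The same holds for $Q$.

Hence the blow-up limit consists of three half planes bounded by $\R d_2$, with directions $-d_1$, $2p_1-d_1$ and $2q_1-d_1$. These vectors lie in $\mathrm{span}(p_1,q_1)$, which is orthogonal to $d_2$. By \eqref{aK}, the vector $2p_1-d_1=(1-a)p_1-Kp_1'$ makes the angle $\b_2$ with $p_1$, on the side opposite to $d_1$. Its angle with $d_1$ is thus $\b_1+\b_2=\frac\pi3$. The vector $2q_1-d_1$ is its mirror image with respect to $\R d_1$. So the three directions make $120^\circ$ angles.\qed

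\section{A plane and a $\Y$ set in $\R^4$}

\begin{pro}\label{PY} Let $P\subset\R^4$ be a plane through the origin, and let $Y\subset\R^4$ be a $\Y$ set whose singular line contains the origin. Then $P\cup Y$ is not minimal.
\end{pro}

Choose an orthonormal basis $e_1,\dots,e_4$ such that $Y=H_0\cup H_+\cup H_-$, where
\be H_\sigma=\{sh_\sigma+te_3:s\ge0,\ t\in\R\},\qquad h_0=-e_1,\qquad h_\pm=\frac12e_1\pm\frac{\sqrt3}2e_2.\ee
The main case is the one where $P$ is orthogonal to a face of $Y$.

\begin{lem}\label{main} If $P=\mathrm{span}(e_2,e_4)$, the cone $P\cup Y$ has a system with negative excess.
\end{lem}

This lemma is proved in the next section. Let us see how the proposition follows from it.

\medskip

\noindent\textbf{Proof of Proposition \ref{PY}.} Suppose that $P\cup Y$ is minimal. By \eqref{net}, the great circle of $P$ is a connected component of the link, because no geodesic runs through a triple point. So $P\cap Y=\{0\}$, and the components of the cone are $P$ and $Y$. Since $P=-P$, the plane $P$ also meets each plane $Q_\sigma=\mathrm{span}(h_\sigma,e_3)$ only at the origin.

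By Corollary \ref{trans}, the set $(P+h_\sigma)\cup Y$ is minimal. Its blow-up limit at $h_\sigma$ is $P\cup Q_\sigma$, which is minimal by \eqref{limit}. Let $\xi$ be a unit 2-vector representing $P$, and set $x_\sigma=\langle\xi,*(h_\sigma\wedge e_3)\rangle$. If $\a_1,\a_2$ are the angles between $P$ and $Q_\sigma$, then \eqref{cs} and \eqref{law} give
$$|x_\sigma|=\sin\a_1\sin\a_2\ge-\cos(\a_1+\a_2)\ge\frac12.$$
But $x_0+x_++x_-=0$, because $h_0+h_++h_-=0$. Two of these three numbers have the same sign, so the third has absolute value at least 1. For that index, $\a_1=\a_2=\frac\pi2$, that is, $P=Q_\sigma^\perp$.

After a rotation that preserves $Y$, we have $\sigma=0$ and $P=\mathrm{span}(e_2,e_4)$. Now Lemma \ref{main} contradicts Lemma \ref{sys}.\qed

\section{Proof of Lemma \ref{main}}

Let $\Sigma$ be the disjoint union of $P$ and $Y$. We start from the map $f_0:\Sigma\to\R^4$ given by $f_0(x)=x+e_1$ on $P$ and $f_0(x)=x$ on $Y$.

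\medskip

\noindent\textbf{Step 1. The two crossings.} The plane $P+e_1$ meets $H_\pm$ at the point
$$z_\pm=2h_\pm=e_1\pm\sqrt3\,e_2.$$
These two points have four preimages in $\Sigma$, which we call the centers. Near each center we use the following orthonormal basis and coordinates $\zeta$:

on $P$, the basis $(\pm e_2,e_4)$, and $\zeta=(\pm y_1-\sqrt3,\ y_2)$ for the point $y_1e_2+y_2e_4$;

on $H_\pm$, the basis $(h_\pm,e_3)$, and $\zeta=(s-2,\ t)$ for the point $sh_\pm+te_3$.

\noindent At each crossing, the two bases are as in Subsection 3.2, with $\a_1=\frac\pi6$ and $\a_2=\frac\pi2$. Since $\cot\frac\pi{12}=2+\sqrt3$, we find
\be a=\frac1{\sqrt3},\qquad K=1-\frac1{\sqrt3},\qquad d_1^\pm=Ke_1\pm(1+a)e_2,\qquad d_2=K(e_3+e_4),\ee
and \eqref{mu} becomes
\be\label{crit} |d_1^\pm||d_2|=2(1-\mu).\ee
The moments of $P$ at $z_\pm$ are
\be\label{ell} \ell^\pm=(\ell_1^\pm,\ell_2^\pm)=(Ke_1\pm ae_2,\ Ke_3-ae_4),\ee
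and those of $H_\pm$ are
\be m^\pm=(m_1^\pm,m_2^\pm)=(d_1^\pm-h_\pm,\ d_2-e_3).\ee
By \eqref{mom}, all these vectors have squared norm $\mu$.

\medskip

\noindent\textbf{Step 2. A harmonic displacement.} We define a map $U$ from $\Sigma$ minus the centers to $\R^4$. On $P$ set
\be U=S_{\ell^+}(y_1-\sqrt3,\ y_2)+S_{\ell^-}(-y_1-\sqrt3,\ y_2).\ee
On $Y$ we use the method of images. The maps $I^\pm(s,t)=S_{m^\pm}(-s-2,\ t)$ are smooth and harmonic for $s\ge0$. Set
\be U=\begin{cases}\frac23(I^++I^-)&\mbox{on }H_0,\\[2pt]
\frac23(I^++I^-)+S_{m^\pm}(s-2,\ t)-I^\pm&\mbox{on }H_\pm.\end{cases}\ee
For $s=0$, the difference $S_{m^\pm}(s-2,t)-I^\pm$ vanishes, and its derivative in $s$ is $-2\partial_sI^\pm$. Therefore, along the singular line,
\be\label{kir} U\mbox{ is continuous, and the three derivatives }\partial_sU\mbox{ add up to zero.}\ee
The map $f_0$ has the same two properties. At infinity, $U=O(|x|^{-1})$ and $\nabla U=O(|x|^{-2})$.

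Near a center $c$ we can write $U=S_c+R_c$. Here $S_c=S_{m^c}(\zeta)$, where $m^c$ is the pair of moments at $c$ (one of $\ell^\pm,m^\pm$), and $R_c$ is smooth on $\{|\zeta|\le1\}$. The sign of the excess will be decided by the number
\be W=\sum_c\ \sum_{j=1}^2m_j^c\cdot\partial_jR_c(0).\ee
We claim that
\be\label{W} W>0.\ee

For any pair $m$ and any $D>0$, the map $\zeta\mapsto S_m(-D-\zeta_1,\ \zeta_2)$ has the partial derivatives $m_1/D^2$ and $m_2/D^2$ at $\zeta=0$.

At a center on $P$ we have $R_c(\zeta)=S_{\ell^\mp}(-2\sqrt3-\zeta_1,\ \zeta_2)$. By \eqref{ell}, its contribution to $W$ is
$$\frac{\ell_1^+\cdot\ell_1^-+\ell_2^+\cdot\ell_2^-}{12}=\frac{(K^2-a^2)+(K^2+a^2)}{12}=\frac{K^2}6.$$

At the center on $H_\pm$ we have $R_c=-\frac13I^\pm+\frac23I^\mp$, and $D=4$. Since $m_2^+=m_2^-$ and $m_1^+\cdot m_1^-\ge-\mu$, its contribution is
$$\frac1{16}\Big(-\frac{2\mu}3+\frac23\big(m_1^+\cdot m_1^-+\mu\big)\Big)\ge-\frac\mu{24}.$$

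Adding the four contributions, we get
$$W\ge\frac{K^2}3-\frac{a^2+K^2}{12}=\frac{9K^2-1}{36}.$$
This is positive, because $K=1-\frac1{\sqrt3}>\frac13$. The claim \eqref{W} follows.

\medskip

\noindent\textbf{Step 3. The system.} Let $\e>0$ be small. Denote by $\Omega$ the set $\Sigma$ minus the four discs $\{|\zeta|<\e\}$. Let $\eta(\zeta)$ be equal to 1 for $|\zeta|\le\e$, to 0 for $|\zeta|\ge\sqrt\e$, and affine in $\log|\zeta|$ in between. Let $R$ be the map equal to $\eta R_c$ near each center $c$, and to zero elsewhere. Since $R_c$ and $\nabla R_c$ are bounded independently of $\e$,
\be\label{small}\int_\Omega|\nabla R|^2=O(1/|\log\e|).\ee
Set $V=U-R$. For $L$ large, define
\be f=\begin{cases}f_0+\e^2\theta_LV&\mbox{on }\Omega,\\
z_\pm+\zeta_1d_1^\pm+\zeta_2d_2&\mbox{on the two discs that correspond to }z_\pm.\end{cases}\ee
On the circle $|\zeta|=\e$ around $c$, we have $\e^2V=\e^2S_c=\zeta_1m_1^c+\zeta_2m_2^c$. So the two formulas agree there, by the definition of the moments. Together with \eqref{kir}, this shows that $f$ is a system for $P\cup Y$.

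\medskip

\noindent\textbf{Step 4. The excess.} The four discs have total area $4\pi\e^2$. They are sent onto two ellipses, whose total area is $4\pi\e^2(1-\mu)$ by \eqref{crit}. On $\Omega$ we apply \eqref{dir} and use $\frac12|\nabla f_0|^2=1$. This gives
\be\label{X1} X(f)\le-4\pi\mu\e^2+\e^2\int_\Omega\nabla f_0\cdot\nabla(\theta_LV)+\frac{\e^4}2\int_\Omega|\nabla(\theta_LV)|^2.\ee

The first integral is zero. Indeed, $f_0$ is affine on each face, so Green's formula leaves only boundary terms. The terms on the singular line cancel. The circle around $c$ contributes $-\pi\sum_j\partial_jf_0\cdot m_j^c$, which vanishes by \eqref{mom}.

When $L\to\infty$ with $\e$ fixed, the second integral tends to $\int_\Omega|\nabla V|^2$, by the decay of $U$. To compute this limit, write
$$|\nabla V|^2=\nabla U\cdot\nabla(U-2R)+|\nabla R|^2.$$
We apply Green's formula to the first term. The map $U$ is harmonic, there is no contribution from infinity, and there is none from the singular line by \eqref{kir}. With $\rho=|\zeta|$, we obtain
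$$\int_\Omega\nabla U\cdot\nabla(U-2R)=-\sum_c\int_{|\zeta|=\e}\partial_\rho(S_c+R_c)\cdot(S_c-R_c)\,dH^1.$$
On these circles $\partial_\rho S_c=-S_c/\e$, and $S_c$ has mean zero. A Taylor expansion of $R_c$ gives
$$-\int\partial_\rho S_c\cdot S_c=\frac{2\pi\mu}{\e^2},\qquad\int\partial_\rho R_c\cdot R_c=O(\e),$$
while each of the two terms $\int\partial_\rho S_c\cdot R_c$ and $-\int\partial_\rho R_c\cdot S_c$ is equal to
$$-\pi\sum_jm_j^c\cdot\partial_jR_c(0)+O(\e).$$
We sum over the four centers and use \eqref{small}:
\be\int_\Omega|\nabla V|^2=\frac{8\pi\mu}{\e^2}-2\pi W+O(1/|\log\e|).\ee

In \eqref{X1} the terms of order $\e^2$ now cancel, and we are left with
\be\limsup_{L\to\infty}X(f)\le\e^4\big(-\pi W+O(1/|\log\e|)\big).\ee
By \eqref{W}, the right side is negative for $\e$ small. Fix such an $\e$, and then take $L$ large. This proves Lemma \ref{main}.\qed

\section{Minimal cones with disconnected link in $\R^4$}

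We need one more observation, which says that three planes in $\R^4$ cannot all satisfy Lawlor's condition strictly.

\begin{lem}\label{three} Among three planes of $\R^4$ that pairwise meet only at the origin, there are two whose characteristic angles satisfy $\a_1+\a_2\le\frac{2\pi}3$.
\end{lem}

\nd Suppose not. Represent the planes by unit 2-vectors $\xi_i$, and set $\xi_i^\pm=(\xi_i\pm*\xi_i)/\sqrt2$. These are unit vectors, since $\xi_i$ is simple. We have
$$\langle\xi_i^\pm,\xi_j^\pm\rangle=\langle\xi_i,\xi_j\rangle\pm\langle\xi_i,*\xi_j\rangle.$$
For $i\ne j$, \eqref{cs} gives
$$|\langle\xi_i,*\xi_j\rangle|-|\langle\xi_i,\xi_j\rangle|=-\cos(\a_1+\a_2)>\frac12.$$
So $\langle\xi_i^+,\xi_j^+\rangle$ and $\langle\xi_i^-,\xi_j^-\rangle$ have opposite signs, and both have absolute value greater than $\frac12$.

There are three pairs, so the product of these six numbers is negative. Hence, for one choice of $\sigma\in\{+,-\}$, the product of the three numbers $\langle\xi_i^\sigma,\xi_j^\sigma\rangle$, $i<j$, is negative. After changing the sign of at most one of the vectors $\xi_i^\sigma$, all three are less than $-\frac12$. Then $|\xi_1^\sigma+\xi_2^\sigma+\xi_3^\sigma|^2<0$, which is absurd.\qed

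\begin{thm}\label{four} Let $C\subset\R^4$ be a minimal cone with disconnected link. Then $C$ is the union of two planes that meet only at the origin. Their characteristic angles satisfy $\a_1+\a_2\ge\frac{2\pi}3$.
\end{thm}

\nd Let $C_1,\dots,C_k$ be the components of $C$, with $k\ge2$. By \eqref{limit} and Proposition \ref{PY},
\be\label{no}\mbox{no minimal set in }\R^4\mbox{ has the union of a plane and a }\Y\mbox{ set as a blow-up limit,}\ee
where the plane and the singular line pass through the origin.

Suppose first that some component, say $C_1$, is not a plane. By \eqref{net}, it coincides with a $\Y$ set near some point $x\ne0$ of a singular ray. Let $y$ be an interior point of a face of $C_2$. Take $t_1=0$ and $t_2=x-y$, and for $i\ge3$ choose $t_i$ such that $x\notin C_i+t_i$. By Corollary \ref{trans}, the set $\bigcup_i(C_i+t_i)$ is minimal. Its blow-up limit at $x$ contradicts \eqref{no}.

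So all the components are planes. Any two of them form a minimal cone: translate the others away from the origin, and take the blow-up limit there. Thus every pair satisfies \eqref{law}.

Suppose now that $k\ge3$. By Lemma \ref{three}, some pair, say $C_1,C_2$, has $\a_1+\a_2=\frac{2\pi}3$. On $C_1$ and $C_2$ we use the maps \eqref{neck}. We translate $C_3$ by $t_3=d_1$, and for $i\ge4$ we choose $t_i$ such that $d_1\notin C_i+t_i$. By \eqref{exc}, the excess of this system is at most $O(L^{-2})$. By Lemma \ref{sys}, the set
$$N(C_1,C_2)\cup\bigcup_{i\ge3}(C_i+t_i)$$
is minimal. By Lemma \ref{Ypoint}, its blow-up limit at $d_1$ is the union of a $\Y$ set and the plane $C_3$. This contradicts \eqref{no} again.

Hence $k=2$, and the theorem follows.\qed

\section{Some consequences}

\begin{cor} For $n\ge3$, the following are equivalent:

$1^\circ$ the components of every minimal cone in $\R^n$ span linearly independent subspaces;

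$2^\circ$ no union of three distinct planes is a minimal cone in $\R^n$;

$3^\circ$ $n\le4$.
\end{cor}

\nd By \eqref{net}, distinct planes in a minimal cone are distinct components. For $n=3$ all the links are connected \cite{Ta}, so $1^\circ$ and $2^\circ$ hold. For $n=4$ they follow from Theorem \ref{four}. For $n\ge5$ both fail, by Theorem \ref{five}.\qed

\begin{cor} Let $E$ be a minimal set in an open subset of $\R^4$. Let $x\in E$ be an isolated singular point, that is, $E$ is a $C^1$ surface in a punctured neighborhood of $x$, but not near $x$. Then near $x$ the set $E$ is the union of two $C^1$ surfaces that cross transversally at $x$.
\end{cor}

\nd By \cite{DJT} Theorem 16.1, a neighborhood of $x$ in $E$ is homeomorphic to a neighborhood of $0$ in a blow-up limit $C$ of $E$ at $x$, with $x$ corresponding to $0$. So $C\setminus\{0\}$ is a topological surface, and the link of $C$ has no triple point. By Theorem \ref{four}, $C$ is a plane or a union of two transverse planes.

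These cones have the full length property, so $E$ is equivalent to $C$ near $x$ through a $C^1$ diffeomorphism (\cite{DEpi} Theorem 1.15 and Remark 14.40). The case of a single plane is excluded because $x$ is singular.\qed

\begin{rem} For three planes, the strict inequality $\a_1+\a_2>\frac{2\pi}3$ for each pair does not imply minimality. In the example of Theorem \ref{five}, with $n=5$, move the unit vectors $w_i$ continuously in the orthogonal complement of the $v_i$, so that $w_i\cdot w_j=-\tau$ for $i\ne j$, where $0\le\tau\le\frac12$. Each pair of planes then has the angles $\frac\pi3$ and $\arccos\tau$. For $\tau=0$ the cone is minimal. For $\tau=\frac12$ it lies in a copy of $\R^4$, where its planes extend three of the nine faces of $Y\times Y$. It is not minimal there by Theorem \ref{four}, hence not in $\R^5$ either, since deformations of $\R^4$ extend to $\R^5$. By \eqref{limit}, it is not minimal for $\tau<\frac12$ close to $\frac12$.
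\end{rem}

\end{document}
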